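# Refuting Logic Programs with Positive Recursion: Level Rankings Simulate Loop Formulas and Are Exponentially Stronger

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that reasoning with loop formulas, the basis of native answer set solvers, is strictly weaker than resolution on a translation of the program into SAT. Resolution on the binary level ranking translation polynomially simulates resolution with arbitrary loop formulas. In the other direction, the usual Hamiltonian cycle program for a planar graph with $3k$ vertices has polynomial refutations after translation, but every refutation from its completion needs $2^k$ loop formulas. The bound survives new definitions and strongly equivalent rewriting, and gives unconditional exponential lower bounds for Extended ASP Tableaux and the proof format ASP-DRUPE. The choice of translation matters: with a plain transitive closure in place of ranks, the two approaches are incomparable. Finally, an induction rule makes the native calculus with extension polynomially equivalent to extended resolution on the ranking translation.

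## 1 Introduction

In answer set programming [15,28], the solutions of a problem are described as the stable models, or answer sets, of a logic program. Every atom of an answer set must have a non-circular derivation. For *tight* programs, which have no positive recursion, Clark's completion [6] enforces this. For all other programs a solver must do more.

There are two established approaches. *Native* solvers such as ASSAT [27], clasp [12] and wasp [2] work on the completion and add *loop formulas* when they encounter unfounded sets. *Translation-based* solvers encode non-circularity in advance, with auxiliary variables, and call a SAT solver [5,19,26].

The limits of a solving method can be studied through its shortest refutations. Clause learning with restarts corresponds in this sense to resolution [4,32]. For answer set solving, Gebser and Schaub [13] introduced ASP Tableaux. Järvisalo and Oikarinen [21] related these to tree-like resolution, and related their Extended ASP Tableaux to extended resolution. Their simulations by SAT calculi are for tight programs, on which the two approaches coincide.

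We consider the remaining case of programs with positive recursion. It raises two questions. Can resolution on a compact translation reproduce native reasoning, which may draw on exponentially many loop formulas? And can native reasoning, perhaps with an extension rule, reproduce resolution on the translation? To our knowledge neither has been answered. We prove the following.

- Resolution on the binary level ranking translation polynomially simulates resolution with loop formulas (Theorem 7).
- The converse fails exponentially, even if the native side may use *extended* resolution (Theorem 11).
- Resolution on the plain transitive closure translation is incomparable with resolution with loop formulas (Theorems 11 and 12).
- With an induction rule in place of loop formulas, native extended resolution is polynomially equivalent to extended resolution on the ranking translation (Theorem 14).

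No result depends on a complexity assumption.

*Structure of the Paper.* Section 2 fixes the calculi and translations. Section 3 contains the simulations and separations, which Sect. 4 applies to solvers and proof formats. Section 5 discusses related work and further questions.

## 2 Background

### 2.1 Notation

A *program* $P$ is a finite set of ground *rules* $a\leftarrow B$ and *constraints* $\leftarrow B$. A *body* $B$ consists of atoms, which form $B^+$, and expressions $\mathbf{not}\ c$, whose atoms form $B^-$. We write $At(P)$ for the set of atoms, $n\ge 2$ for their number, and $\|P\|$ for the size of $P$.

The *reduct* $P^M$ for a set $M$ of atoms consists of the rules $a\leftarrow B^+$ with $a\leftarrow B$ in $P$ and $B^-\cap M=\emptyset$. An *answer set* is a classical model $M$ of $P$ that is the least model of $P^M$. An *SE-model* is a pair $(H,M)$ with $H\subseteq M$, $M\models P$ and $H\models P^M$. Two programs are *strongly equivalent*, that is, interchangeable within every larger program, iff they have the same SE-models over their joint atoms [24,35].

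The head of a rule *depends* on the atoms of its positive body. The *components* of $P$ are the strongly connected components of this relation. We number them so that atoms depend only on atoms of the same or of lower components. For a rule $r=(a\leftarrow B)$, let $rec(r)$ be the set of atoms of $B^+$ in the component of $a$.

Clauses are sets of literals, and $\Box$ is the empty clause. A *resolution derivation* is a sequence of clauses, each of which is an axiom, a superset of an earlier clause, or a superset of a resolvent of two earlier clauses. Its *length* is the number of clauses. It is *tree-like* if each line is used at most once, and a *refutation* if it contains $\Box$. *Extended resolution* may also add the clauses of $x\leftrightarrow l_1\land l_2$ for a variable $x$ that has not occurred before.

A calculus *simulates* another if each refutation of a program $P$ in the latter can be converted into one in the former, in time polynomial in its length and $\|P\|$.

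### 2.2 Completion and Loop Formulas

**Definition 1.** For each body $B$ of $P$ take a variable $[B]$. The *completion* $Comp(P)$ consists of the clauses that define $[B]$ as the conjunction of $B$, together with

- $\lnot[B]\lor a$ for each rule $a\leftarrow B$,
- $\lnot[B]$ for each constraint $\leftarrow B$,
- the *support clause* $\lnot a\lor\bigvee_{(a\leftarrow B)\in P}[B]$ for each atom $a$.

A body $B$ is *external* for $Y\subseteq At(P)$ if $B^+\cap Y=\emptyset$ and $P$ has a rule $a\leftarrow B$ with $a\in Y$. Let $E_Y$ be the disjunction of the variables $[B]$ of these bodies. The *loop clauses* for $Y$ are $\lnot a\lor E_Y$ with $a\in Y$. Their conjunction is the *loop formula* of $Y$.

We admit arbitrary sets $Y$, whether or not they are loops. A set of atoms is identified with the assignment that also gives each $[B]$ the value of $B$.

**Proposition 2 ([23,27]).** *A set of atoms is an answer set of $P$ iff it satisfies $Comp(P)$ and all loop clauses.*

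The native calculi $\mathsf{Res}^{loop}$ and $\mathsf{ER}^{loop}$ are resolution and extended resolution with $Comp(P)$ and all loop clauses as axioms. Only axioms that appear in a derivation count towards its length.

### 2.3 Translations into SAT

The following translations select a supporting rule for each true atom and require the selection to be acyclic.

**Definition 3.** For each rule $r=(a\leftarrow B)$ take a variable $s_r$. Let $Sel(P)$ consist of $Comp(P)$, the clauses $\lnot s_r\lor[B]$, and for each atom $a$ the *selection clause*
$$\lnot a\lor\bigvee_{r\text{ has head }a}s_r .$$

1. $Rank(P)$ gives each atom $a$ in a component of size $m$ a vector $\rho_a$ of $\lceil\log_2 m\rceil$ bits. For each rule $r$ with head $a$ and each $b\in rec(r)$ it adds the following to $Sel(P)$. If $b=a$, it adds $\lnot s_r$. Otherwise it adds the gate definitions of a comparator for $\rho_b<\rho_a$, with $O(\log n)$ gates of fan-in at most two and output $o$, and the clause $\lnot s_r\lor o$.

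2. $Ord(P)$ has a variable $t_{ab}$ for all $a,b$ in a common component. It adds to $Sel(P)$ the clauses $\lnot s_r\lor t_{ab}$ for $r$ with head $a$ and $b\in rec(r)$, and all clauses $\lnot t_{ab}\lor\lnot t_{bc}\lor t_{ac}$ and $\lnot t_{aa}$.

3. $Ord^+(P)$ is $Ord(P)$ together with all clauses $\lnot t_{ab}\lor b$.

Each translation is satisfiable iff $P$ has an answer set. In a satisfying assignment, the selected rules derive all true atoms without circularity. Conversely, given an answer set, derive its atoms one at a time from the reduct and select the rules used. Rank the true atoms of each component in order of derivation, and let $t$ be the transitive closure of the selected dependencies within components.

$Rank(P)$ has size $O(\|P\|\log n)$. It encodes level rankings [29] in binary, as in [19], but does not force ranks to be unique. $Ord(P)$ uses the usual transitive closure encoding of acyclicity, see [11]. For a translation $T$, we write $\mathsf{Res}\circ T$ and $\mathsf{ER}\circ T$ for the calculi that refute $P$ by refuting $T(P)$ with resolution and extended resolution.

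## 3 Simulations and Separations for Non-Tight Programs

We first show that ranks let resolution carry out a form of induction, of which loop formulas are a special case. We then measure how much is lost by using only that special case.

### 3.1 Simulating Induction with Level Rankings

The following rule is a clausal form of fixpoint induction [30].

**Definition 4.** Let $F$ be a set of clauses. An *induction step* over $F$ consists of a finite set $I_a$ of clauses for each atom $a$ and, for each rule $r=(a\leftarrow B)$, a resolution derivation $\pi_r$ from
$$F\ \cup\ \{[B]\}\ \cup\ \bigcup_{b\in B^+}I_b$$
that contains all clauses of $I_a$. Its *conclusions* are the clauses $\lnot a\lor C$ with $C\in I_a$. Its *length* is the total length of the $\pi_r$ plus the number of conclusions.

The calculi $\mathsf{Res}^{ind}$ and $\mathsf{ER}^{ind}$ are resolution and extended resolution from $Comp(P)$ with induction steps, where $F$ consists of $Comp(P)$ and the clauses derived so far.

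Sets $I_a$ that we do not specify are empty.

**Example 5.** Suppose that the rules for $h,p_1,\dots,p_k$ are
$$h\leftarrow p_i,x_i.\qquad p_i\leftarrow h.\qquad p_i\leftarrow y_i.\qquad(1\le i\le k)$$
and that $F$ contains the completion and the clauses $\lnot x_i\lor\lnot y_i\lor z_i$. Let $Z=z_1\lor\dots\lor z_k$. With $I_h=\{Z\}$ and $I_{p_i}=\{y_i\lor Z\}$, each $\pi_r$ has constant length, and we conclude $\lnot h\lor Z$. Different atoms carry different clauses here. A loop formula gives the same clause to all atoms of its set.

**Lemma 6.** *The conclusions of an induction step of length $\ell$ over $F$ have a resolution derivation of length $O(\ell n^2\log n)$ from $F\cup Rank(P)$.*

*Proof.* For an assignment $\alpha$ to the bits $\rho_a$, let $\bar\alpha$ be the clause over these bits that is falsified exactly by $\alpha$. Each atom has fewer than $2n$ such assignments. From the clauses $D\lor\bar\alpha$ for all $\alpha$ we obtain $D$ in $O(n)$ steps, by resolving along a complete binary tree. We call this *eliminating* $\rho_a$.

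The *height* of $(a,\alpha)$ is the pair formed by the number of the component of $a$ and the numerical value of $\alpha$. Heights are ordered lexicographically. In order of increasing height we derive
$$\lnot a\lor\bar\alpha\lor C\qquad\text{for all }C\in I_a.\tag{1}$$

Fix $(a,\alpha)$ and a rule $r=(a\leftarrow B)$. We derive $\lnot s_r\lor\bar\alpha\lor D$ for each line $D$ of $\pi_r$. If $D\in F$, we weaken $D$. If $D=[B]$, we weaken $\lnot s_r\lor[B]$. Inferences of $\pi_r$ are repeated with the additional literals.

It remains to treat a hypothesis $D\in I_b$ with $b\in B^+$. If $b=a$, we weaken the axiom $\lnot s_r$. Otherwise we derive
$$\lnot s_r\lor\bar\alpha\lor\bar\beta\lor D\tag{2}$$
for each assignment $\beta$ to $\rho_b$, as follows.

- If $(b,\beta)$ has smaller height than $(a,\alpha)$, then $\lnot b\lor\bar\beta\lor D$ is available by (1). Resolving with $\lnot[B]\lor b$ and $\lnot s_r\lor[B]$ gives (2).
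- Otherwise $b\in rec(r)$, and the value of $\beta$ is at least that of $\alpha$. Gate by gate we derive $\bar\alpha\lor\bar\beta\lor l$, where $l$ is the literal stating the value of the comparator gate under $\alpha$ and $\beta$. After $O(\log n)$ steps we reach $\bar\alpha\lor\bar\beta\lor\lnot o$. Resolving with $\lnot s_r\lor o$ and weakening gives (2).

Eliminating $\rho_b$ from (2) yields $\lnot s_r\lor\bar\alpha\lor D$.

We now have $\lnot s_r\lor\bar\alpha\lor C$ for every $C\in I_a$ and every rule $r$ with head $a$. Resolving with the selection clause of $a$ gives (1). If $a$ has no rules, (1) is a weakening of that clause. Once all instances of (1) are derived, eliminating $\rho_a$ gives the conclusions.

Each line of each $\pi_r$ is treated for fewer than $2n$ assignments $\alpha$, at cost $O(n\log n)$ each. The remaining steps cost $O(\ell n)$. ∎

**Theorem 7 (Level Rankings Simulate Loop Formulas).** *$\mathsf{Res}\circ Rank$ simulates $\mathsf{Res}^{ind}$, which simulates $\mathsf{Res}^{loop}$. A $\mathsf{Res}^{loop}$ refutation of length $L$ yields a resolution refutation of $Rank(P)$ of length $O(L\,\|P\|\,n^2\log n)$. The same holds with extended resolution throughout.*

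*Proof.* Given $Y$, put $I_a=\{E_Y\}$ for $a\in Y$. Consider a rule $a\leftarrow B$ with $a\in Y$. If $B^+$ meets $Y$, then $E_Y$ is a hypothesis. Otherwise $B$ is external, and $E_Y$ is a weakening of $[B]$. The loop clauses for $Y$ are thus the conclusions of an induction step of length $O(\|P\|)$.

Lemma 6 replaces induction steps by resolution from $Rank(P)$. Extension steps are retained, with their variables named apart from those of the translation. All constructions take polynomial time. ∎

In particular, the calculi with induction are sound.

### 3.2 Counting Necessary Loop Formulas

For a lower bound that does not depend on how a program is written, we use the known correspondence between loop formulas and SE-models [14,23].

**Definition 8.** A set $Y$ of atoms *rejects* a model $M$ of $P$ if $Y\cap M\ne\emptyset$ and $(M\setminus Y,M)$ is an SE-model of $P$. The *loop number* $\lambda(P)$ is the least size of a family $\mathcal Y$ such that each model of $P$ that is not an answer set is rejected by a singleton or by a member of $\mathcal Y$.

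A model is an answer set iff no set rejects it, so $\lambda(P)$ is well defined.

**Proposition 9.**

1. *$Y$ rejects a model $M$ iff $M$ falsifies a loop clause for $Y$.*
2. *If $Comp(P)$ together with $L$ loop clauses is unsatisfiable, then $L\ge\lambda(P)$.*
3. *Strongly equivalent programs have the same loop number.*
4. *Let $Q$ be a program with no head in $At(P)$. Suppose that $Q\cup M$, with $M$ read as facts, has an answer set whenever $M$ is a model but not an answer set of $P$. Then $\lambda(P\cup Q)\ge\lambda(P)$.*

*Proof.* (1) The set $M\setminus Y$ violates $P^M$ iff some rule $a\leftarrow B$ has $B$ true in $M$, $B^+\cap Y=\emptyset$ and $a\notin M\setminus Y$. As $M$ is a model, the first condition gives $a\in M$, so the last means $a\in Y$. Hence $M\setminus Y\models P^M$ iff $E_Y$ is false in $M$.

(2) A model of $P$ satisfies all clauses of $Comp(P)$ except possibly support clauses. If it falsifies the support clause of $a$, then $\{a\}$ rejects it. Otherwise it falsifies one of the $L$ loop clauses, and (1) applies.

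(3) Admitting atoms that do not occur in $P$ leaves $\lambda(P)$ unchanged. A model containing such an atom is rejected by its singleton, and any other model is rejected by $Y$ iff it is rejected by $Y\cap At(P)$. Over a fixed set of atoms, Definition 8 depends only on the SE-models.

(4) Let $M$ be a model but not an answer set of $P$, and let $N$ be an answer set of $Q\cup M$. Then $N\cap At(P)=M$ and $N\models P\cup Q$. Subsets of $At(P)$ have the same external bodies in $P$ and in $P\cup Q$. So a set that rejects $M$ also rejects $N$, and $N$ is not an answer set of $P\cup Q$.

Now let $Y$ be any set that rejects $N$. Then $M\setminus Y\models P^M$. If $Y\cap M$ were empty, $N\setminus Y$ would be a model of $(Q\cup M)^N$ properly contained in $N$, which is impossible. Thus $Y\cap At(P)$ rejects $M$. Intersecting the members of a family for $P\cup Q$ with $At(P)$ therefore gives a family for $P$. ∎

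Extension preserves satisfiability. By part (2), every $\mathsf{ER}^{loop}$ refutation of $P$ thus contains at least $\lambda(P)$ loop clauses.

Any program with a large loop number can be turned into an instance that is hard only for native reasoning. As in equivalence testing [20], we compare its answer sets with the least models of their reducts. Let $Diff(P)$ be $P$ together with
$$a'\leftarrow\{b'\mid b\in B^+\}\cup\{\mathbf{not}\ c\mid c\in B^-\}.\qquad d\leftarrow a,\mathbf{not}\ a'.\qquad\leftarrow\mathbf{not}\ d.$$
Here $d$ and the primed atoms are new. The first rule is included for each rule $a\leftarrow B$ of $P$, and the second for each $a\in At(P)$.

**Theorem 10 (Comparing a Program with Itself).** *For every program $P$, the program $Diff(P)$ has a $\mathsf{Res}\circ Rank$ refutation of length $O(\|P\|\,n^2\log n)$, and $\lambda(Diff(P))=\lambda(P)$.*

*Proof.* Put $I_a=\{a'\}$ for $a\in At(P)$. For a rule $a\leftarrow B$ of $P$, the hypothesis $[B]$ gives $\lnot c$ for all $c\in B^-$. With the hypotheses $b'$ we obtain the body of the primed rule, and hence $a'$. The conclusions $\lnot a\lor a'$ refute all bodies for $d$, which contradicts the constraint. This refutation has length $O(\|P\|)$, and Lemma 6 applies.

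Let $M$ be a model but not an answer set of $P$. The least model $H$ of $P^M$ is a proper subset of $M$. So $M\cup\{a'\mid a\in H\}\cup\{d\}$ is an answer set of the added part together with the facts $M$. Proposition 9(4) gives $\lambda(Diff(P))\ge\lambda(P)$.

Conversely, let $N\models Diff(P)$ and $M=N\cap At(P)$. If $M$ is not an answer set of $P$, every subset of $At(P)$ that rejects $M$ also rejects $N$. If it is an answer set, the primed part of $N$ is a copy of a model of $P^M$, so it contains $a'$ for all $a\in M$. Then $d$ has no true body, and $\{d\}$ rejects $N$. ∎

### 3.3 An Exponential Separation on Hamiltonian Cycle Programs

The gap already appears for a standard encoding on simple inputs. For $k\ge3$, take vertices $u_i,v_i,w_i$ for $i\in\mathbb Z_k$, with the arcs
$$u_i\to u_{i+1},\qquad u_i\to w_i\to u_{i+1},\qquad v_i\to v_{i+1},\qquad v_i\to w_i\to v_{i+1}.$$
The graph is strongly connected and planar: the $u_i$ form an outer ring, the $v_i$ an inner ring, and the $w_i$ lie between them. Every vertex has two incoming and two outgoing arcs.

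We use the Hamiltonian cycle encoding of [28] with start vertex $u_0$. Let $G_k$ consist of the following rules, for all arcs $(x,y)$.
$$\begin{array}{ll}
in(x,y)\leftarrow\mathbf{not}\ out(x,y). & \\
out(x,y)\leftarrow\mathbf{not}\ in(x,y). & \\
reach(y)\leftarrow in(x,y). & \text{if }x=u_0\\
reach(y)\leftarrow reach(x),in(x,y). & \text{if }x\ne u_0
\end{array}$$
The program $H_k$ adds the constraints $\leftarrow\mathbf{not}\ reach(y)$ for all vertices $y$, and $\leftarrow in(e),in(e')$ for all distinct arcs $e,e'$ with the same source or the same target. Its size is $O(k)$.

Call a clause over the variables of $Comp(G_k)$ a *reachability lemma* if it is true in all answer sets of $G_k$. The loop clauses of $H_k$ are those of $G_k$, so they are reachability lemmas by Proposition 2.

**Theorem 11 (Loop Formulas Do Not Simulate Translations).**

1. *$Rank(H_k)$ has a resolution refutation of length $O(k^3\log k)$.*
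2. *$Ord(H_k)$ has a tree-like resolution refutation of length $O(k)$.*
3. *Every set of reachability lemmas that is inconsistent with $Comp(H_k)$ has at least $2^k$ members.*
4. *$\lambda(H_k)\ge2^k$.*

*In particular, $\mathsf{ER}^{loop}$ simulates neither $\mathsf{Res}\circ Rank$ nor $\mathsf{Res}\circ Ord$.*

*Proof.* Suppose that $in(u_i,w_i)$ and $in(w_i,v_{i+1})$ both hold. The constraints on arcs with the same source then exclude both arcs into $u_{i+1}$. So $reach(u_{i+1})$ is unsupported, although it must be true. Hence
$$\lnot in(u_i,w_i)\lor\lnot in(w_i,v_{i+1})\tag{3}$$
follows from a constant number of clauses of $Comp(H_k)$, each of constant size. It therefore has a derivation of constant length.

(1) Put $I_{reach(v_i)}=\{\Box\}$ and $I_{reach(w_i)}=\{in(u_i,w_i)\}$. There are four kinds of rules to check.

| Arc of the rule | Required clause | Obtained from |
|---|---|---|
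| $u_i\to w_i$ | $in(u_i,w_i)$ | the body |
| $v_i\to w_i$ | $in(u_i,w_i)$ | the hypothesis $\Box$ |
| $v_i\to v_{i+1}$ | $\Box$ | the hypothesis $\Box$ |
| $w_i\to v_{i+1}$ | $\Box$ | the hypothesis $in(u_i,w_i)$, the body, and clause (3) |

This is an induction step of length $O(k)$. Its conclusion $\lnot reach(v_0)$ contradicts a constraint. Now apply Lemma 6.

(2) The atoms $reach(v_i)$ and $reach(w_i)$ all lie in one component. Write $t(x,y)$ for $t_{reach(x)\,reach(y)}$. Since $reach(v_{i+1})$ is true, one of its two rules is selected. If it is the rule through $v_i$, then $t(v_{i+1},v_i)$ holds.

If it is the rule through $w_i$, then $t(v_{i+1},w_i)$, $reach(w_i)$ and $in(w_i,v_{i+1})$ hold. By clause (3), the rule for $reach(w_i)$ through $u_i$ has a false body. So the rule through $v_i$ is selected, and transitivity again gives $t(v_{i+1},v_i)$.

This argument involves a constant number of variables. Each unit clause $t(v_{i+1},v_i)$ thus has a tree-like derivation of constant length. Chaining the $k$ units by transitivity uses each once and yields $t(v_0,v_0)$, which contradicts an axiom.

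(3) For a set $A$ of arcs, let $M(A)$ consist of $in(e)$ for $e\in A$, $out(e)$ for $e\notin A$, and all $reach$ atoms. For $S\subseteq\mathbb Z_k$, let $A_S$ be the union of two disjoint cycles. The outer cycle visits all $u_i$, and $w_i$ for $i\notin S$. The inner cycle visits all $v_i$, and $w_i$ for $i\in S$. Every vertex has exactly one incoming and one outgoing arc in $A_S$, so $M(A_S)$ satisfies $Comp(H_k)$.

Let $S\ne S'$, say with $i\in S'\setminus S$. Starting at $u_0$, the outer cycle of $A_S$ reaches $w_i$ and every $u_j$, including $u_0$ itself. From $w_i$, the inner cycle of $A_{S'}$ reaches every $v_j$. Each $w_j$ is entered from $u_j$ or $v_j$. Therefore $M(A_S\cup A_{S'})$ is an answer set of $G_k$.

The value of a variable of $Comp(G_k)$ in $M(A)$ is constant or is determined by whether one particular arc lies in $A$. So its value in $M(A_S\cup A_{S'})$ equals its value in $M(A_S)$ or its value in $M(A_{S'})$. A clause that is false in both of these is thus false in an answer set of $G_k$. Each reachability lemma therefore excludes at most one of the $2^k$ assignments $M(A_S)$, and all of them must be excluded.

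(4) By part (1), none of the models $M(A_S)$ is an answer set of $H_k$. No singleton rejects one of them, because they satisfy the support clauses and no rule has its head in its positive body.

Suppose that $Y$ rejects $M(A_S)$. A true $in$ or $out$ atom has a true body without positive atoms, so it is not in $Y$. Hence $Y$ contains some $reach(y)$. The reachability lemma $\lnot reach(y)\lor E_Y$ is then false in every $M(A_{S'})$ that $Y$ rejects. By the proof of part (3), this happens only for $S'=S$. ∎

### 3.4 Transitive Closure in Place of Ranks

Theorem 7 does not hold for every correct translation. Let $J_m$ be the following program of size $O(m^2)$, where $0\le i,j\le m$ and $i\ne j$.
$$q_i\leftarrow\mathbf{not}\ p_i.\qquad p_i\leftarrow p_j,\mathbf{not}\ q_i.\qquad\leftarrow\mathbf{not}\ p_0.$$
The translation $Ord(J_m)$ says that the true atoms $p_i$ form a nonempty ordered set without a minimal element. This is close to the relativized least number principle, and we adapt the random restriction method used for that principle in [9,10].

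**Theorem 12 (Transitive Closure Does Not Simulate Loop Formulas).** *$J_m$ has a $\mathsf{Res}^{loop}$ refutation of constant length. Every resolution refutation of $Ord(J_m)$ has length $2^{\Omega(m)}$.*

*Proof.* The set $\{p_0,\dots,p_m\}$ has no external body. So $\lnot p_0$ is a loop clause, and it contradicts the constraint.

For the lower bound, write $s_{ij}$ for the selector of $p_i\leftarrow p_j,\mathbf{not}\ q_i$, and $t_{ij}$ for $t_{p_ip_j}$. Literals over these variables with $i\ne j$ are *pair literals*, with *indices* $i$ and $j$. A literal over $t_{ij}$ *mentions* both indices. A literal over $s_{ij}$ mentions only $i$.

Let $m$ be large and $\mu=\lfloor m/30\rfloor$. Assume that there is a refutation of length less than $\frac12(9/8)^\mu$.

*The restriction.* Index $0$ is *live*. Every other index is independently *low*, *live* or *high*, each with probability $1/3$. Arrange the low indices first, in numerical order, then the live indices, all tied, and then the high indices in numerical order. Assign values as follows.

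- The atom $p_i$ is true iff $i$ is not low. The atom $q_i$ and the selector of its rule get the opposite value. Body variables get the values of their bodies, and $t_{q_iq_i}$ is false.
- If $i$ and $j$ are distinct and live, $s_{ij}$ and $t_{ij}$ remain unassigned.
- In all other cases, $s_{ij}$ is true iff $i$ is high and $j$ is live, and $t_{ij}$ is true iff $j$ strictly precedes $i$.

Suppose that at least two indices are live. Then $Comp(J_m)$ and all clauses $\lnot s_r\lor[B]$ are satisfied. The selection clause of $p_i$ is satisfied by $s_{i0}$ if $i$ is high, and by $\lnot p_i$ if $i$ is low. A transitivity clause is satisfied unless its indices are all tied and live. The axioms that remain are the following, for distinct live indices:
$$\bigvee_{j\text{ live},\,j\ne i}s_{ij},\qquad\lnot s_{ij}\lor t_{ij},\qquad\lnot t_{ij}\lor\lnot t_{ji},\qquad\lnot t_{ij}\lor\lnot t_{jl}\lor t_{il}.\tag{4}$$
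Deleting satisfied clauses and false literals turns the given refutation into a refutation of (4).

*Restricted clauses mention few indices.* Fix a clause $C$. Call the restriction *bad* for $C$ if it does not satisfy $C$ and the restricted clause mentions more than $3\mu-2$ indices. We show that this has probability at most $(8/9)^\mu$.

If a pair literal mentions $i$ and its other index $j$ is live, some class for $i$ makes it true. Indeed, high makes $s_{ij}$, $t_{ij}$ and $\lnot t_{ji}$ true, and low makes their complements true.

Choose a maximal set of pair literals of $C$ whose index pairs are disjoint and avoid $0$. If it has at least $\mu$ members, each is satisfied independently with probability at least $1/9$, and the claim follows.

Otherwise let $Z$ consist of their indices and $0$. Then $|Z|\le2\mu-1$, and every pair literal of $C$ has an index in $Z$. Condition on the classes of the indices in $Z$. Let $U$ be the set of indices outside $Z$ that are mentioned by a literal of $C$ whose other index is a live member of $Z$. The restricted clause mentions only indices in $Z\cup U$. If $|U|<\mu$, the restriction is therefore not bad. If $|U|\ge\mu$, each member of $U$ independently satisfies $C$ with probability at least $1/3$. So $C$ remains unsatisfied with probability at most $(2/3)^\mu$, which proves the claim.

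For large $m$, at least $m/4$ indices are live with probability at least $1/2$. By the union bound, some restriction has this property and is bad for no clause of the refutation. Fix such a restriction.

*Such a refutation of (4) is impossible.* We use a width game in the style of [3]. A *position* consists of a set $W$ of live indices, a map $\sigma$ from $W$ to the live indices, and a linear order on $W\cup\sigma(W)$ in which each $\sigma(i)$ strictly precedes $i$. It gives values to the variables that mention only indices in $W$: the variable $s_{ij}$ is true iff $j=\sigma(i)$, and $t_{ij}$ is true iff $j$ precedes $i$. No position falsifies a clause of (4).

If $|W|<3\mu$, any live index $i\notin W$ can be added without changing existing values. Put $i$ last if it is not yet ordered. Then choose an unused live index as $\sigma(i)$ and put it first. There are enough indices, since $6\mu<m/4$.

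Start at $\Box$ with the empty position and walk backwards through the restricted refutation. We maintain that the position falsifies the current clause, and that $W$ is the set of indices this clause mentions. At a resolution step, add the at most two indices mentioned by the pivot. One premise is then false. Move to it, and restrict the position to the indices it mentions. At a weakening step, move to the premise and restrict likewise. The walk ends at a falsified clause of (4), a contradiction. ∎

Theorems 11 and 12 show that $\mathsf{Res}\circ Ord$ and $\mathsf{Res}^{loop}$ are incomparable. The lower bound persists if some transitivity clauses are omitted, which is how vertex elimination [33] shortens the encoding. It disappears when the binary clauses of $Ord^+$ are added, because Stålmarck's refutation of the ordering principle [34] then applies.

**Proposition 13.** *$\mathsf{Res}\circ Ord^+$ simulates $\mathsf{Res}^{loop}$.*

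*Proof.* Fix $Y$. We derive $\lnot a\lor E_Y$ for all $a\in Y$, treating components in increasing order. Let $X$ be the part of $Y$ in the current component. For $a\in X$ and $Z\subseteq X$ put
$$D(a,Z)=\lnot a\lor E_Y\lor\bigvee_{b\in Z}t_{ab}.$$

Let $r$ be a rule with head $a$. If its positive body contains some $b\in X$, we have $\lnot s_r\lor t_{ab}$. Otherwise its body is external or positively contains an atom of $Y$ from a lower component. In both of these cases we obtain $\lnot s_r\lor E_Y$. The selection clause now gives $D(a,X)$.

Suppose that $D(a,Z)$ is available for all $a\in X$. Choose $c\in Z$, let $Z'=Z\setminus\{c\}$, and derive the following for $a\in X\setminus\{c\}$.

1. $D(c,Z')$. By $D(c,Z)$ and $\lnot t_{cc}$.
2. $\lnot t_{ac}\lor E_Y\lor\bigvee_{b\in Z'}t_{cb}$. By 1 and $\lnot t_{ac}\lor c$.
3. $\lnot t_{ac}\lor E_Y\lor\bigvee_{b\in Z'}t_{ab}$. By 2 and transitivity.
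4. $D(a,Z')$. By 3 and $D(a,Z)$.

We end with the loop clauses $D(a,\emptyset)$. The total cost for $Y$ is $O(\|P\|+n^3)$. ∎

### 3.5 A Native Counterpart of Extended Resolution

By Theorem 11, an extension rule alone does not give native reasoning the strength of extended resolution on a translation. Together with induction it does.

**Theorem 14 (Induction and Extension).** *$\mathsf{ER}^{ind}$ and $\mathsf{ER}\circ Rank$ simulate each other. For the simulation of $\mathsf{ER}\circ Rank$, one induction step per refutation suffices.*

*Proof.* One direction is part of Theorem 7. For the other, we introduce the auxiliary variables of $Rank(P)$ by extension and derive its clauses. The given refutation can then be appended. We use two standard facts: extended resolution polynomially simulates Frege derivations with abbreviations [8], and it has polynomial proofs of the pigeonhole principle [7].

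For each component $K$, with $m=|K|$, define the following for $a\in K$, rules $r=(a\leftarrow B)$ and $0\le j\le m$:
$$d_{a,0}\equiv\bot,\qquad g_{r,j}\equiv[B]\land\bigwedge_{b\in rec(r)}d_{b,j},$$
$$d_{a,j+1}\equiv\bigvee_{r\text{ has head }a}g_{r,j},\qquad x_{a,j}\equiv d_{a,j+1}\land\lnot d_{a,j}.$$
Thus $x_{a,j}$ says that $a$ is first derived in round $j$. The following have derivations of polynomial length.

1. $d_{a,j}\to d_{a,j+1}$. Successively for $j=0,\dots,m$, by monotonicity of the definitions.
2. $d_{a,j}\leftrightarrow\bigvee_{i<j}x_{a,i}$, and $\lnot x_{a,i}\lor\lnot x_{a,j}$ for $i\ne j$. By 1.
3. $\bigvee_{a\in K}x_{a,j+1}\to\bigvee_{a\in K}x_{a,j}$ for $j<m$. By 1, since equal stages have equal successors.
4. $d_{a,m+1}\to d_{a,m}$. Otherwise, by 3, each of the $m+1$ rounds derives an atom of $K$. By 2 this contradicts the pigeonhole principle.
5. $\lnot[B]\lor\bigvee_{b\in rec(r)}\lnot d_{b,m}\lor d_{a,m}$ for each rule $r=(a\leftarrow B)$. By 4 and the definitions.

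The clauses in 5 justify one induction step for all components at once, with $I_a=\{d_{a,m}\}$, where $m$ is the size of the component of $a$. It yields $a\to d_{a,m}$.

Define $s_r\equiv\bigvee_{j<m}(x_{a,j}\land g_{r,j})$. Define each bit of $\rho_a$ as the disjunction of those $x_{a,j}$ with $j<m$ for which that bit of $j$ is $1$. Introduce the comparator gates by extension.

The clause $\lnot s_r\lor[B]$ follows from the definitions. If $a$ holds, then $d_{a,m}$ holds, and by 2 so does $x_{a,j}$ for some $j<m$. Then $g_{r,j}$ holds for some rule $r$ with head $a$. This gives the selection clause.

Finally let $b\in rec(r)$. By 2, $x_{a,j}\land g_{r,j}$ implies $x_{b,i}$ for some $i<j$. If $b=a$, this contradicts 2, and we obtain $\lnot s_r$. Otherwise $x_{b,i}$ and $x_{a,j}$ fix $\rho_b$ and $\rho_a$ to the values $i$ and $j$, and the comparator evaluates to true. A distinction of $O(m^2)$ cases gives $\lnot s_r\lor o$. ∎

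## 4 Consequences for Solvers and Proof Formats

We now relate our calculi to those in the literature.

In ASP Tableaux [13], as presented in [21, Fig. 1], each deduction step is justified by one clause of the completion or one loop clause. For the two well-founded rules, take as $Y$ the greatest unfounded set in the side condition. All its external bodies are among the bodies listed in the rule. Resolving along a closed tableau therefore gives a $\mathsf{Res}^{loop}$ refutation with at most one loop clause per entry. An Extended ASP Tableau [21] is a tableau for the program enlarged by non-recursive definitions of new atoms.

An ASP-DRUPE proof [1] uses completion clauses, loop clauses, definitions of new variables, reverse unit propagation and deletion. Each step of reverse unit propagation expands into a short resolution derivation. Hence, for normal programs, Theorem 7 shows that $\mathsf{Res}\circ Rank$ simulates ASP Tableaux and that $\mathsf{ER}\circ Rank$ simulates ASP-DRUPE. Neither converse holds.

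**Corollary 15 (Lower Bounds for Native Certificates).** *Let $P$ be obtained from $H_k$ by any number of steps, each of which replaces the program by a strongly equivalent one or adds a stratified set of rules whose heads are new atoms. Every Extended ASP Tableau proof and every ASP-DRUPE proof of the inconsistency of $P$ has length at least $2^k$.*

*Proof.* A stratified set of rules has an answer set together with any facts. By Proposition 9(3,4), neither kind of step decreases the loop number. This also covers the definitions added in an Extended ASP Tableau. The claim follows from Theorem 11(4) and Proposition 9(2). ∎

The same bound applies to every solver run on $H_k$ whose inferences follow from the completion, definitions of new variables, and the loop clauses it generates. Branching heuristics, restarts and learning schemes cannot avoid it. By Theorem 11(3), neither can a stronger reachability propagator that explains its inferences by reachability lemmas.

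The bound does not cover preprocessing that unfolds recursive rules, since this need not preserve strong equivalence. Also, our upper bounds assert only that short refutations exist. They do not predict whether the heuristics of a particular SAT solver will find them.

## 5 Conclusion

For normal programs, resolution on the binary level ranking translation is strictly stronger than resolution with loop formulas, and the same holds for extended resolution. The earlier correspondences between answer set and SAT reasoning in [16,21] were established for tight programs. To our knowledge, Corollary 15 gives the first superpolynomial lower bounds for Extended ASP Tableaux and ASP-DRUPE on normal programs. It says nothing about extended resolution itself, since the hardness lies entirely in the number of loop clauses.

It is well known that exponentially many loop formulas may be needed to describe all answer sets. Lifschitz and Razborov [25] showed, assuming $\mathsf P\not\subseteq\mathsf{NC}^1/\mathrm{poly}$, that in general no equivalent propositional formula has polynomial size. Their theorem concerns descriptions of answer sets, whereas an inconsistent program is equivalent to $\bot$. Theorem 10 connects the two settings: refuting $Diff(P)$ requires as many loop formulas as describing $P$.

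The counting in Theorem 11 follows a pattern known from SAT modulo theories, formulated by Hadarean, Horn and King [17] in terms of non-interfering critical assignments. Kaibel and Weltge [22] prove related bounds for integer programs without auxiliary variables, including the travelling salesman problem. Rules for reasoning about inductive definitions appear in the sequent calculus of [18]. Our contribution on induction is its elimination in plain resolution and the equivalence in Theorem 14.

Certification formats continue to be built on loop formulas. The recent format of [31] admits unfounded-set steps for arbitrary sets of atoms and introduces variables by definitions, and our lower bound covers both features. The rule of Definition 4 could be added to such formats. Checking it requires only one resolution derivation per program rule, and by Theorem 14 a superpolynomial lower bound for the resulting calculus would imply one for extended resolution.

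Two questions remain. We do not know whether $\mathsf{Res}^{ind}$ simulates $\mathsf{Res}\circ Rank$ without extension. We also do not know how a solver should search for useful sets $I_a$. In Theorems 10 and 11 each of them contains at most one clause, of length at most one, so even a narrow search could give exponential savings.
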